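# The Strong Nine Dragon Tree Conjecture holds for two forests, and to within $k-1$ edges in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a graph $G$ decomposes into $m$ forests, then it has such a decomposition in which one forest has maximum average degree at most $\operatorname{mad}(G)/m$. This is best possible. It implies that every graph of fractional arboricity at most $k+\frac{d}{k+d+1}$ decomposes into $k+1$ forests, one of which has at most $d+k-1$ edges in each component. For $k=1$ and every $d$, this proves the Strong Nine Dragon Tree Conjecture, and also a stronger conjecture of Mies and Moore. For general $k$ it replaces the best known additive error, of order $d^2/k$, by $k-1$. The proof uses potentials on partially preassigned graphs, following the approach of Brandt, Ferrara, Kumbhat, Loeb, Stolee and Yancey to I,F-partitions.

## 1. Introduction

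Graphs are finite and loopless, and may have parallel edges. Write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The *fractional arboricity* and the *maximum average degree* of $G$ are

$$\gamma(G)=\max_{H\subseteq G,\ v(H)\ge 2}\frac{e(H)}{v(H)-1},\qquad \operatorname{mad}(G)=\max_{H\subseteq G,\ v(H)\ge 1}\frac{2e(H)}{v(H)}.$$

A *decomposition* of $G$ is a partition of its edge set. By the theorem of Nash-Williams [11], $G$ decomposes into $k$ forests if and only if $\gamma(G)\le k$. When $\gamma(G)$ lies strictly between $k$ and $k+1$, one expects that the last forest can be made small. Montassier, Ossona de Mendez, Raspaud and Zhu made this precise.

**Conjecture A (Strong Nine Dragon Tree Conjecture [10]).** *Let $k,d$ be positive integers. If $\gamma(G)\le k+\frac{d}{k+d+1}$, then $G$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component.*

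Mies and Moore conjectured that a weaker hypothesis suffices.

**Conjecture B ([8]).** *The same conclusion holds if $G$ decomposes into $k+1$ forests and every nonempty subgraph $H$ satisfies*

$$(k+d+1)\,e(H)\le (k+1)(k+d)\,v(H)-k^2. \tag{1}$$

### Previous results

Jiang and Yang [5] proved the Nine Dragon Tree Theorem. This is the weakening of Conjecture A in which the last forest need only have maximum degree at most $d$. Grout and Moore [3] proved the analogue of Conjecture A for pseudoforests.

Conjecture A itself was proved for $(k,d)=(1,2)$ by Kim, Kostochka, West, Wu and Zhu [6], for $d=1$ by Yang [12], and for $d\le k+1$ by Mies and Moore [7]. The best results known to us are the following two, both due to Mies and Moore.

* Conjectures A and B hold when $d\le 2(k+1)$ [8]. For two forests, that is for $k=1$, this covers $d\le 4$.
* For all $k$ and $d$, Conjecture A holds if the bound $d$ on the number of edges in a component is replaced by
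$$d+\left\lceil k\ell\left(\frac{d}{k+1}-\frac{\ell+1}{2}\right)\right\rceil,\qquad\text{where } \ell=\left\lfloor\frac{d-1}{k+1}\right\rfloor. \tag{2}$$
This is proved in [9], which also reports that a similar result was announced by Yang, Zhang and Zhu.

### New results

**Theorem 1.** *Let $m\ge2$, and let $G$ be a graph that decomposes into $m$ forests. Then $G$ has a decomposition into $m$ forests, one of which, $F$, satisfies*

$$\operatorname{mad}(F)\le \frac{\operatorname{mad}(G)}{m}.$$

*In particular, if $c$ is a positive integer and $\operatorname{mad}(G)<\frac{2mc}{c+1}$, then every component of $F$ has at most $c$ vertices. This threshold is best possible for every $m$ and $c$.*

**Corollary 2.** *Under the hypothesis of either conjecture, $G$ decomposes into $k+1$ forests, one of which has at most $d+k-1$ edges in each component. In particular, Conjectures A and B are true for $k=1$ and every $d$.*

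Corollary 2 improves on (2) in every case that was open. Indeed, if $d>2(k+1)$, then $\ell\ge2$ and $d/(k+1)>\ell$. The error term in (2) therefore exceeds $k\ell(\ell-1)/2\ge k$. That term grows quadratically in $d$, whereas ours does not depend on $d$.

For $k\ge2$ we do not reach the conjectured bound $d$. The exact conjectures remain open when $k\ge 2$ and $d>2(k+1)$.

Theorem 1 follows from a version with arbitrary vertex weights. For an edge set $S$ and a vertex set $X$, let $S[X]$ be the set of edges of $S$ with both ends in $X$. For a function $w$ on vertices, let $w(X)=\sum_{v\in X}w(v)$.

**Theorem 3.** *Let $k\ge 1$, and let $G=(V,E)$ decompose into $k+1$ forests. Let $w:V\to(0,\infty)$ satisfy*

$$|E[X]|+w(X)\le (k+1)|X|\qquad\text{for all }X\subseteq V.$$

*Then $G$ decomposes into $k$ forests and a forest whose components each have total weight at most $k+1$.*

### Method

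The proofs in [5, 7, 8, 9] improve an extremal decomposition by exchanging edges. We instead follow the strategy that Brandt et al. [1] used to partition the vertices of a sparse graph into a 2-independent set and a forest. It has three ingredients.

1. Strengthen the statement by allowing part of the partition to be assigned in advance.
2. Charge these assignments to a potential function.
3. In a minimal counterexample, solve a set of low potential by induction, and replace it by a preassigned gadget that imitates it.

In our setting the preassigned objects are edges. Each is given a direction and is charged to its tail. We use two potentials. One controls the weights of the components of the last forest, and the other controls the remaining $k$ forests. Identity (3) below links the two, and it is what allows the gadget to be built.

Potentials and vertex capacities were applied to the bounded-degree problem in [2, 6]. Lemma 5 below uses a fractional form of Hakimi's orientation theorem [4], together with the standard device of shifting a fractional assignment around a cycle.

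## 2. Assigned graphs

Fix an integer $k\ge1$. Call an edge set $S$ *$k$-arboric* if $|S[X]|\le k(|X|-1)$ for every nonempty vertex set $X$. By Nash-Williams' theorem, these are exactly the edge sets that decompose into $k$ forests.

An *assigned graph* is a graph $G=(V,E)$ together with

* a partition $E=A\sqcup L$ into *arcs* $A$ and *free edges* $L$,
* a direction for each arc, and
* a weight function $w:V\to(0,\infty)$.

The arcs are the edges assigned in advance to the $k$ unrestricted forests. Their directions are used only for bookkeeping.

A *solution* of $G$ is a forest $F\subseteq L$ such that $E\setminus F$ is $k$-arboric and every component of $(V,F)$ has weight at most $k+1$. Isolated vertices count as components.

Let $\operatorname{out}(v)$ be the number of arcs with tail $v$. For $v\in V$ and $X\subseteq V$, put

$$t(v)=k+1-\operatorname{out}(v),\qquad t(X)=\sum_{v\in X}t(v)-|L[X]|.$$

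The *free components* of $X$ are the vertex sets of the components of the graph $(X,L[X])$. Let $\kappa(X)$ be their number. Our two potentials are

$$\rho(X)=t(X)-w(X),\qquad \beta(X)=(k+1)|X|-|E[X]|-\kappa(X).$$

We call $G$ *good* if it satisfies both of the following conditions.

* **(P)** $\rho(X)\ge0$ for every $X\subseteq V$.
* **(Q)** $\beta(X)\ge k$ for every nonempty $X\subseteq V$.

**Theorem 4.** *Every good assigned graph has a solution.*

We record three simple facts for use in the proof.

First, let $Y_1,\dots,Y_p$ be the free components of $X$. Let $a(X)$ be the number of arcs with tail in $X$ and head outside $X$. No free edge joins two different sets $Y_i$, so

$$\sum_{i=1}^p t(Y_i)=t(X)=(k+1)|X|-|E[X]|-a(X).$$

Hence

$$\beta(X)=a(X)+\sum_{i=1}^p\bigl(t(Y_i)-1\bigr). \tag{3}$$

Second, $t$ is integer-valued and the weights are positive. So (P) implies

$$t(X)\ge1\ \text{ for all nonempty }X,\qquad w(v)\le t(v)\le k+1\ \text{ for all }v\in V. \tag{4}$$

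Third, let $e$ be a free edge, and let $X\subseteq V$. The definition of $\beta$ gives the following.

**Bridge rule.** *If $e$ is a bridge of $(X,L[X])$, then deleting $e$ leaves $\beta(X)$ unchanged, and turning $e$ into an arc lowers $\beta(X)$ by $1$. Otherwise, turning $e$ into an arc leaves $\beta(X)$ unchanged.*

The next lemma finds an edge that can be assigned without violating (P). Two parallel edges count as a cycle.

**Lemma 5.** *Suppose that (P) holds and $L$ contains a cycle. Then some free edge can be turned into an arc so that (P) still holds.*

*Proof.* Form a network with a source, a sink, a node for each free edge and a node for each vertex. Join

* the source to each free edge, with capacity $1$;
* each free edge to its two ends, with infinite capacity;
* each vertex $v$ to the sink, with capacity $\rho(\{v\})\ge0$.

Consider a cut of finite capacity, and let $X$ be the set of vertices on its source side. Every free edge outside $L[X]$ lies on the sink side. So the cut has capacity at least

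$$|L|-|L[X]|+\sum_{v\in X}\rho(\{v\})=|L|+\rho(X)\ge |L|.$$

By the max-flow min-cut theorem, there are numbers $\theta(v,e)\ge0$, one for each free edge $e$ and each end $v$ of $e$, such that

$$\theta(u,e)+\theta(v,e)=1\quad\text{for } e=uv\in L,\qquad \sum_{e\ni v}\theta(v,e)\le\rho(\{v\})\quad\text{for } v\in V. \tag{5}$$

Take a cycle in $L$ with edges $e_i=v_iv_{i+1}$, indexed cyclically, and let $\eta=\min_i\theta(v_{i+1},e_i)$. For every $i$, decrease $\theta(v_{i+1},e_i)$ by $\eta$ and increase $\theta(v_i,e_i)$ by $\eta$. All values stay nonnegative, and (5) is preserved. Now some free edge $e=uv$ has $\theta(u,e)=1$.

Turn $e$ into an arc from $u$ to $v$. This lowers $\rho(X)$ by $1$ if $u\in X$ and $v\notin X$, and leaves it unchanged otherwise. If $u\in X$ and $v\notin X$, then (5) gives

$$\sum_{x\in X}\rho(\{x\})\ge |L[X]|+\theta(u,e)=|L[X]|+1,$$

so $\rho(X)\ge1$ before the change. Hence (P) is preserved. ∎

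## 3. Proof of Theorem 4

Suppose the theorem is false. Let $G$ be a good assigned graph without a solution, chosen with as few free edges as possible.

If $L=\emptyset$, then $\kappa(X)=|X|$ for all $X$, so (Q) says that $E$ is $k$-arboric. By (4), the empty forest is then a solution. Hence $L\ne\emptyset$.

The main step is the following gadget reduction.

**Lemma 6.** *There is no set $Z\subseteq V$ such that $\beta(Z)=k$ and $(Z,L[Z])$ has a bridge.*

*Proof.* Suppose that $Z$ is such a set, and let $e$ be a bridge of $(Z,L[Z])$. Let $Y_1,\dots,Y_p$ be the free components of $Z$, and put $\sigma_i=t(Y_i)-1$. By (3) and (4),

$$\sigma_i\ge0\ \text{ for all } i,\qquad a(Z)+\sum_{i=1}^p\sigma_i=k. \tag{6}$$

In particular, $\sigma_i\le k$ for all $i$.

**Step 1: solving the inside of $Z$.** Let $G_1$ be the assigned graph $G[Z]-e$, with weights and directions inherited from $G$.

For $X\subseteq Z$, passing from $G$ to $G_1$ cannot decrease $t(X)$. So $G_1$ satisfies (P). If $X\subseteq Z$ contains both ends of $e$, then $e$ is a bridge of $(X,L[X])$. By the bridge rule, $\beta$ is therefore unchanged on all subsets of $Z$. So $G_1$ satisfies (Q).

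Since $G_1$ has fewer free edges than $G$, it has a solution $F_1$. Put $F_Z=F_1\cup\{e\}$. As $e$ is a bridge of $(Z,L[Z])$,

$$F_Z\subseteq L[Z]\text{ is a forest,}\qquad\text{and}\qquad E[Z]\setminus F_Z\text{ is $k$-arboric.} \tag{7}$$

**Step 2: replacing $Z$ by a gadget.** Construct an assigned graph $G_2=(V_2,E_2)$ from $G$ as follows.

* Remove $Z$ and $E[Z]$, and add a set $N=\{z,y_1,\dots,y_p\}$ of new vertices.
* If a free edge has exactly one end in $Z$, and that end lies in $Y_i$, move that end to $y_i$.
* If an arc has exactly one end in $Z$, move that end to $z$, keeping the direction.
* For each $i$, add $k$ parallel arcs between $z$ and $y_i$. Direct $\sigma_i$ of them from $z$ to $y_i$, and the other $k-\sigma_i$ from $y_i$ to $z$.
* Give $y_i$ weight $w(Y_i)$, and give $z$ weight $1$.

We use the subscript $2$ for quantities computed in $G_2$. Vertices outside $N$ keep their weights and their values of $t$. By construction and by (6),

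$$t_2(y_i)=k+1-(k-\sigma_i)=t(Y_i),\qquad t_2(z)=k+1-a(Z)-\sum_{i=1}^p\sigma_i=1. \tag{8}$$

For $X\subseteq V_2$, let $X^*\subseteq V$ be obtained from $X$ by dropping $z$, if present, and replacing each $y_i\in X$ by the set $Y_i$.

*$G_2$ satisfies (P).* The vertex $z$ meets no free edge, and $\rho_2(\{z\})=0$. In $G$, no free edge joins two different sets $Y_i$. Together with (8), this gives $\rho_2(X)=\rho(X^*)\ge0$ for every $X\subseteq V_2$.

*$G_2$ satisfies (Q).* Let $X\subseteq V_2$ be nonempty. If $X\cap N=\emptyset$, then $\beta_2(X)=\beta(X)\ge k$.

Next suppose that $N\subseteq X$. We have

$$(k+1)|N|-|E_2[N]|=(k+1)(p+1)-kp=k+p+1,$$

whereas

$$(k+1)|Z|-|E[Z]|=\beta(Z)+p=k+p.$$

The edges of $E_2[X]\setminus E_2[N]$ correspond bijectively to those of $E[X^*]\setminus E[Z]$. Also $\kappa_2(X)=\kappa(X^*)+1$, because each $Y_i$ is connected by free edges and $\{z\}$ is an extra free component. Hence $\beta_2(X)=\beta(X^*)\ge k$.

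Finally, suppose that $X$ meets $N$ but does not contain it. We add the missing vertices of $N$ one at a time, starting with $z$, and check that $\beta_2$ never increases.

* If $z\notin X$, then $X$ contains some $y_i$. Adding $z$ adds one vertex, at least $k$ edges and one free component. So $\beta_2$ changes by at most $(k+1)-k-1=0$.
* Suppose the current set contains $z$, and a missing vertex $y_i$ has $f$ free edges to the current set. Adding $y_i$ adds one vertex and $k+f$ edges. The number of free components changes by at least $1-f$. So $\beta_2$ changes by at most $(k+1)-(k+f)-(1-f)=0$.

Therefore $\beta_2(X)\ge\beta_2(X\cup N)\ge k$.

So $G_2$ is good. It has $|L|-|L[Z]|<|L|$ free edges, and hence it has a solution $F_2$.

**Step 3: combining the two solutions.** The free edges of $G_2$ correspond to the edges of $L\setminus L[Z]$. We may thus regard $F_2$ as a subset of $L$. We claim that $F=F_Z\cup F_2$ is a solution of $G$.

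Every edge of $F_Z$ lies inside a single set $Y_i$. By (7), a cycle in $F$ would use an edge of $F_2$. Identifying each $Y_i$ to the vertex $y_i$, and discarding the edges of $F_Z$, would turn this cycle into a nonempty closed trail in the forest $F_2$ of $G_2$. This is impossible, so $F$ is a forest.

The same identification maps each component of $(V,F)$ into a single component of $(V_2,F_2)$. Since $y_i$ carries the whole weight of $Y_i$, every component of $(V,F)$ has weight at most $k+1$.

It remains to show that $B=E\setminus F$ is $k$-arboric. Let $B_2=E_2\setminus F_2$, which is $k$-arboric, and let $X\subseteq V$ be nonempty. If $X\cap Z=\emptyset$, then $|B[X]|=|B_2[X]|\le k(|X|-1)$.

Otherwise, (7) gives

$$|B[X\cap Z]|\le k(|X\cap Z|-1).$$

Every other edge of $B[X]$ corresponds to an edge of $B_2[(X\setminus Z)\cup N]$ that is not one of the $kp$ arcs inside $N$. The number of these edges is at most

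$$k\bigl(|X\setminus Z|+|N|-1\bigr)-kp=k|X\setminus Z|.$$

Adding the two bounds gives $|B[X]|\le k(|X|-1)$.

Thus $F$ is a solution of $G$, a contradiction. ∎

**Lemma 7.** *If a vertex $u$ meets exactly one free edge, then $t(u)\ge2$.*

*Proof.* Suppose not. Then $t(u)=1$ by (4). Let $e=uv$ be the free edge at $u$. Form $G'$ by deleting $e$ and raising the weight of $v$ to $w(v)+w(u)$. The vertex $u$ remains and keeps its weight.

The edge $e$ is a bridge of $(X,L[X])$ whenever $X$ contains $u$ and $v$. So $G'$ satisfies (Q), by the bridge rule. Writing $\rho'$ for the potential in $G'$, and using $t(u)=1$, we have

$$\rho'(X)=\begin{cases}
\rho(X) & \text{if } v\notin X,\\
\rho(X)-w(u)=\rho(X\cup\{u\}) & \text{if } v\in X,\ u\notin X,\\
\rho(X)+1-w(u)=\rho(X)+\rho(\{u\}) & \text{if } u,v\in X.
\end{cases}$$

So $G'$ satisfies (P). By minimality, it has a solution $F'$.

The vertex $u$ is isolated in $F'$, so $F=F'\cup\{e\}$ is a forest. The complement of $F$ in $G$ equals the complement of $F'$ in $G'$, and is therefore $k$-arboric. The component of $F$ containing $u$ and $v$ has the same weight in $G$ as the component of $F'$ containing $v$ has in $G'$. All other components are unchanged. So $F$ is a solution of $G$, a contradiction. ∎

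**Completion of the proof.** We construct an assigned graph $G'$ by turning one free edge $e$ into an arc, and possibly changing one weight, so that

1. $G'$ satisfies (P), and
2. every solution of $G'$ is a solution of $G$.

If $L$ contains a cycle, Lemma 5 provides $G'$, with no change of weights.

Otherwise $L$ is a nonempty forest, so some vertex $u$ meets exactly one free edge $e=uv$. By Lemma 7, $t(u)\ge2$. Turn $e$ into an arc from $u$ to $v$, and reset the weight of $u$ to $1$. Sets not containing $u$ keep their value of $\rho$. For a set $X$ containing $u$, the new value is

$$\rho(X\setminus\{u\})+\bigl(t(u)-1\bigr)-1\ge0.$$

This gives property 1. In any solution of $G'$, the vertex $u$ is isolated, and its original weight is at most $k+1$ by (4). This gives property 2.

In both cases $G'$ has fewer free edges than $G$, and by property 2 it has no solution. So $G'$ is not good. By property 1, it must violate (Q) on some nonempty set $Z$.

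The potential $\beta$ does not depend on weights or directions, and $G$ satisfies (Q). The bridge rule therefore shows that, in $G$, we have $\beta(Z)=k$ and $e$ is a bridge of $(Z,L[Z])$. This contradicts Lemma 6 and proves Theorem 4. ∎

## 4. Proofs of the main results

**Proof of Theorem 3.** Regard $G$ as an assigned graph with no arcs. Then

$$t(X)=(k+1)|X|-|E[X]|,$$

and (P) is exactly the hypothesis on $w$. Since $G$ decomposes into $k+1$ forests, every nonempty set $Y$ satisfies $|E[Y]|\le(k+1)(|Y|-1)$. That is, $t(Y)\ge k+1$. Identity (3) now gives (Q).

By Theorem 4, $G$ has a solution $F$. By Nash-Williams' theorem, $E\setminus F$ decomposes into $k$ forests. ∎

**Proof of Theorem 1.** Put $k=m-1$ and $\alpha=\operatorname{mad}(G)/2$. Since $G$ decomposes into $m$ forests, $\alpha<m$. Give every vertex the weight $m-\alpha>0$. For every $X\subseteq V$,

$$|E[X]|+w(X)\le\alpha|X|+(m-\alpha)|X|=m|X|.$$

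Theorem 3 gives a decomposition into $m-1$ forests and a forest $F$ whose components have weight at most $m$.

Let $n$ be the largest number of vertices in a component of $F$. Then $n(m-\alpha)\le m$, so

$$\operatorname{mad}(F)=\frac{2(n-1)}{n}\le\frac{2\alpha}{m}=\frac{\operatorname{mad}(G)}{m}.$$

If $\operatorname{mad}(G)<\frac{2mc}{c+1}$, this gives $\frac{n-1}{n}<\frac{c}{c+1}$, and hence $n\le c$.

For sharpness, let $G$ be a union of $m$ edge-disjoint spanning trees on $c+1$ vertices. For example, replace each edge of a tree by $m$ parallel edges. A subgraph on $j\le c+1$ vertices has at most $m(j-1)$ edges, with equality for $G$ itself. So $\operatorname{mad}(G)=\frac{2mc}{c+1}$. Since $G$ has $mc$ edges, every forest in any decomposition of $G$ into $m$ forests is a spanning tree. Each such forest therefore has a component with $c+1$ vertices, and has maximum average degree exactly $\operatorname{mad}(G)/m$. ∎

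**Proof of Corollary 2.** Note that

$$k+\frac{d}{k+d+1}=\frac{(k+1)(k+d)}{k+d+1}<k+1\qquad\text{and}\qquad (k+1)(k+d)\ge k^2.$$

So the hypothesis of Conjecture A implies that of Conjecture B. Under the latter, $G$ decomposes into $k+1$ forests, and (1) gives

$$\operatorname{mad}(G)<\frac{2(k+1)(k+d)}{k+d+1}.$$

Apply Theorem 1 with $m=k+1$ and $c=k+d$. Every component of the resulting forest has at most $k+d$ vertices, and so at most $d+k-1$ edges. For $k=1$ this is the conjectured bound $d$. ∎

**Remark on the remaining gap.** The last proof uses (1) only through the strict bound on $\operatorname{mad}(G)$. Under that weaker assumption, the bound $d+k-1$ is optimal for all $k$ and $d$, as a union of $k+1$ edge-disjoint spanning trees on $k+d$ vertices shows. Any proof that removes the last $k-1$ edges must therefore use the size of the additive term in the density hypothesis, and not only its sign.
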